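\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\fl}{\operatorname{fl}}
\def\b{\mathfrak{b}}
\def\g{\mathfrak{g}}
\def\gl{\mathfrak{gl}}
\def\sl{\mathfrak{sl}}
\def\k{\mathfrak{k}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\r{\mathfrak{r}}
\def\s{\mathfrak{s}}
\def\F{\mathfrak{F}}
\def\G{\mathfrak{G}}
\def\Ch{\mathcal{C}}
\def\Eh{\mathcal{E}}
\def\Nh{\mathcal{N}}
\def\Oh{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Parabolic subalgebras of $\gl_\infty$ and $\sl_\infty$\\
via operators of rank one}
\author{Claude}
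\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be one of the finitary complex Lie algebras $\gl_\infty$ and
$\sl_\infty$. Dan-Cohen and Penkov classified the parabolic subalgebras of
$\g$ by taut couples of generalized flags and trace conditions. We give an
elementary and self-contained proof of their theorem, including its statements
on normalizers, linear nilradicals, and locally reductive parts. The main step
rests on the formula for the bracket of two operators of rank one. We do not
use the Baranov--Strade classification of irreducible finitary Lie algebras,
the existence of Levi components, or the classification of Borel subalgebras.
The last of these comes out as a corollary.
\end{abstract}

\section{Introduction}

This paper concerns the parabolic subalgebras of $\gl_\infty$ and
$\sl_\infty$, that is, the subalgebras containing a maximal locally solvable
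(Borel) subalgebra. The Borel subalgebras were described in terms of
generalized flags by Dimitrov and Penkov \cite{DiP2} for $\gl_\infty$, and by
Dan-Cohen \cite{D} for $\sl_\infty$. Dan-Cohen and Penkov then showed that the
parabolic subalgebras are obtained by imposing trace conditions on the joint
stabilizer of a taut couple, which consists of one generalized flag in the
natural module $V$ and one in the conatural module $V_*$
\cite[Theorem 5.6]{DP1}. Our purpose is to give a simpler proof of all parts of
that theorem, which appears below as Theorem~\ref{main}. We do not treat the
analogues for $\mathfrak{so}_\infty$ and $\mathfrak{sp}_\infty$, which are
stated without proof in \cite{DP1}.

The only earlier proof we know is the original one; the later accounts
\cite{DP2}, \cite{IP} quote the theorem from it. That proof attaches a taut
couple to an arbitrary subalgebra of $\gl_\infty$. It identifies the action on
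each irreducible subquotient by the classification theorem of Baranov and
Strade \cite{BS} together with the classification of Borel subalgebras. It then
returns to the subalgebra itself through general existence theorems for Levi
components and locally reductive parts, the second of which rests on a
conjugacy theorem of Mostow. The proof below needs none of these results.
Beyond linear algebra and textbook facts on finite-dimensional Lie algebras,
such as the theorems of Lie and Engel, it uses only the existence of dual bases
in countable dimension.

Our approach is to work with the abelian subalgebras $F\otimes F^\perp$, where
$F\subset V$ is a closed subspace. A Borel subalgebra stabilizes $F$ exactly
when it contains $F\otimes F^\perp$ (Lemma~\ref{borel}). The main new point is
that any subalgebra containing $F\otimes F^\perp$ contains all traceless
elements of $U\otimes Z$, where $U$ and $Z$ are the submodules generated by $F$
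and $F^\perp$ (Lemma~\ref{generation}). For a parabolic subalgebra, this
produces both the non-closed members of the two flags and the special linear
blocks. For the converse we take any Borel subalgebra containing
$F\otimes F^\perp$ for all $F$ in an explicit chain. The normalizer requires no
calculation, since it permutes a chain attached to the parabolic subalgebra and
therefore fixes each member.

Several ingredients have earlier sources, although we include their proofs.
The passage from a chain to a generalized flag is due to Dimitrov and Penkov
\cite{DiP1}, \cite{DiP2}. Lemma~\ref{lie} is known in substance from
\cite{DiP2}, \cite{D}, and we prove it by a standard method of simultaneous
triangularization, see \cite{RR}. Sections~\ref{couples} and \ref{stabilizers}
reprove the facts on taut couples which we need from \cite[Section 3]{DP1}. In
particular, the first step in Proposition~\ref{dictionary}(2) is
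\cite[Lemma 3.1]{DP1}, and chains like our $\Eh$ occur in
\cite[Section 2]{DP2}. Nests and the induction on rank in
Proposition~\ref{blocks} are borrowed from the theory of nest algebras of
Ringrose and Erdos \cite{R}, \cite{E}. The bracket formula in
Lemma~\ref{generation} is familiar from the study of transvections, and a
special case is used in \cite[Lemma 5.3]{DP1}. Finally, Lemma~\ref{volterra} is
a relative version of the locally nilpotent Borel subalgebra of \cite{DiP2},
modelled on the Volterra nest.

\section{Preliminaries on closed subspaces and Borel subalgebras}
\label{preliminaries}

Let $V$ and $V_*$ be complex vector spaces of countable dimension with a
nondegenerate pairing $\langle\cdot,\cdot\rangle$. The associative algebra
$V\otimes V_*$ acts on $V$ from the left and on $V_*$ from the right, and it
carries a trace:
\[
(x\otimes y)v=\langle v,y\rangle x,\qquad
w(x\otimes y)=\langle x,w\rangle y,\qquad
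\tr(x\otimes y)=\langle x,y\rangle .
\]
As a Lie algebra it is denoted $\gl(V,V_*)$, and $\sl(V,V_*)$ is the kernel of
the trace. Throughout, $\g$ is either of these two Lie algebras. Every
statement about $V$ has a counterpart for $V_*$, which we invoke by symmetry.
Two nondegenerately paired spaces of at most countable dimension have dual
bases \cite{Mackey}. In particular, every finite subset of $V\otimes V_*$ lies
in a finite-dimensional matrix subalgebra.

The \emph{closure} of a subspace $F$ is $\overline F:=F^{\perp\perp}$, and $F$
is \emph{closed} if $F=\overline F$. Intersections and finite-dimensional
extensions of closed subspaces are closed. If an operator stabilizes $F$, it
stabilizes $F^\perp$ and $\overline F$. Given a subspace $Z\subset V_*$ and
finitely many vectors which are independent modulo $Z^\perp$, some element of
$Z$ takes any prescribed values on them. For subspaces $F,H\subset V$ and
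$G\subset V_*$ one clearly has
\begin{equation}\label{alternative}
(F\otimes G)H\subset H\quad\Longrightarrow\quad
F\subset H\ \text{ or }\ H\subset G^\perp .
\end{equation}

A \emph{chain} is a set of subspaces any two of which are comparable under
inclusion. For a chain $\Ch$ in $V$ we write $\St_\Ch$ for its stabilizer in
$\gl(V,V_*)$, and we put
\[
\Ch^\perp:=\{F^\perp : F\in\Ch\},\qquad
\n(\Ch):=\sum_{F\in\Ch}F\otimes F^\perp .
\]
The space $\n(\Ch)$ is an associative algebra, and it is nilpotent when $\Ch$
is finite. For any $\Ch$ it is therefore a locally solvable subalgebra of
$\sl(V,V_*)$ consisting of nilpotent operators.

Each $X\in\gl(V,V_*)$ acts locally finitely on $V$, on $V_*$, and in the
adjoint representation. So a subspace of any of these is stable under $X$ if
and only if it is stable under $\exp(tX)$ for all $t\in\C$. Let $g$ be a
product of such exponentials. Then $g-1$ has finite rank, so each of $g$ and
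$g^{-1}$ is a polynomial in the other. Hence, for any subspace $H\subset V$,
\begin{equation}\label{rigid}
gH\subset H\ \text{ or }\ H\subset gH\quad\Longrightarrow\quad gH=H .
\end{equation}

We use the following terminology from \cite{DP1}. A subalgebra
$\k\subset\gl(V,V_*)$ is \emph{locally solvable} if all its finite-dimensional
subalgebras are solvable. Its \emph{linear nilradical} $\n_\k$ is the set of
nilpotent operators in its largest locally solvable ideal. It is
\emph{splittable} if it contains the Jordan components of its elements. It is
\emph{locally reductive} if it is an increasing union of finite-dimensional
reductive subalgebras, each acting semisimply on the next. Local solvability is
preserved under extensions, so \emph{a Borel subalgebra of $\g$ contains every
locally solvable subalgebra of $\g$ which it normalizes}.

\begin{lemma}\label{lie}
Let $\b\subset\gl(V,V_*)$ be a locally solvable subalgebra, and let $B$ be the
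unital associative algebra generated by $\b$.
\begin{enumerate}
\item If $T\in\b$ is nilpotent, or is a commutator of two elements of $\b$,
then all elements of $TB$ are nilpotent.
\item If $K\subset L$ are closed $\b$-stable subspaces of $V$ with
$\dim L/K\geq2$, then some closed $\b$-stable subspace $F$ lies strictly
between them.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lie's theorem, any finitely many elements of $\b$ are simultaneously
triangular in a matrix subalgebra. Nilpotent triangular matrices and
commutators of triangular matrices are strictly triangular, and (1) follows.

Put $E:=L/K$. If $\b$ acts on $E$ by scalars, take $F=K+\C v$ for any
$v\in L\setminus K$. Otherwise we claim that there are $T\in B$ and
$0\neq e\in E$ with $TE\neq0$ and $TBe=0$. If $\b$ acts on $E$ by commuting
operators, choose $X\in\b$ which is not a scalar on $E$ and an eigenvector $e$
with eigenvalue $\lambda$, and put $T=X-\lambda$. If not, let $T$ be a
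commutator with $TE\neq0$. By (1) the algebra $TB$ acts by nilpotent operators
on the finite-dimensional space $TE$, and Engel's theorem provides $e$. In both
cases
\[
F:=\{v\in L : TBv\subset K\}=L\cap(K^\perp TB)^\perp
\]
has the required properties.
\end{proof}

\begin{lemma}\label{borel}
Let $\b$ be a Borel subalgebra of $\g$. A closed subspace $F\subset V$ is
$\b$-stable if and only if $F\otimes F^\perp\subset\b$. The closed $\b$-stable
subspaces form a chain.
\end{lemma}

\begin{proof}
If $F$ is stable, then $\b$ normalizes the abelian subalgebra
$F\otimes F^\perp$ of $\g$, and so contains it. Conversely, suppose
$F\otimes F^\perp\subset\b$, and let $x\in F$, $y\in F^\perp$, $X\in\b$. By
Lemma~\ref{lie}(1) the operator $(x\otimes y)X$ is nilpotent, so its trace
$\langle Xx,y\rangle$ is zero. Thus $XF\subset F$. The last assertion now
follows from \eqref{alternative}.
\end{proof}

\section{Taut couples and nests}\label{couples}

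We begin with the definitions of \cite{DiP1} and \cite{DP1}. A \emph{pair} in a
chain consists of members $F'\subsetneq F''$ with no member strictly between
them; they are its \emph{predecessor} and \emph{successor}. A chain $\F$ in $V$
is a \emph{generalized flag} if each member belongs to a pair, and each nonzero
$v\in V$ lies in $F''\setminus F'$ for some pair. This pair is unique, and we
denote it $F'(v)\subset F''(v)$. The generalized flag is \emph{semiclosed} if
$\overline{F'}\in\{F',F''\}$ for each pair. Semiclosed generalized flags $\F$
in $V$ and $\G$ in $V_*$ are a \emph{taut couple} if $\St_\G$ stabilizes
$\F^\perp$ and $\St_\F$ stabilizes $\G^\perp$.

Let $\Ch$ be a chain containing $0$ and $V$. For $v\neq0$, let $F'(v)$ be the
union of the members which do not contain $v$, and $F''(v)$ the intersection of
those which do. If some member contains $u$ but not $v$, then
$F''(u)\subset F'(v)$. Hence these subspaces form a generalized flag
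$\fl(\Ch)$, whose pairs are the $F'(v)\subset F''(v)$. Each $H\in\Ch$ is the
sum of the $F''(v)$ with $0\neq v\in H$, so $\St_{\fl(\Ch)}=\St_\Ch$.

It is convenient to replace a taut couple by the following data.

\begin{defn}
A \emph{nest} is a chain $\Nh$ of closed subspaces of $V$ which contains $0$
and $V$, and contains the intersection and the closure of the sum of any family
of its members. Its pairs are called \emph{gaps} and are denoted
$K_\gamma\subset L_\gamma$, for $\gamma\in C$. A \emph{framed nest} is a nest
together with subspaces $U_\gamma\subset V$ and $Z_\gamma\subset V_*$, for
$\gamma\in C$, such that
\[
K_\gamma\subset U_\gamma,\quad \overline{U_\gamma}=L_\gamma,\qquad
L_\gamma^\perp\subset Z_\gamma,\quad \overline{Z_\gamma}=K_\gamma^\perp .
\]
\end{defn}

This notion is symmetric in $V$ and $V_*$, because $\Nh^\perp$ is a nest with
gaps $L_\gamma^\perp\subset K_\gamma^\perp$. A framed nest gives two chains,
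\[
\Eh:=\Nh\cup\{U_\gamma\}_{\gamma\in C},\qquad
\Eh_*:=\Nh^\perp\cup\{Z_\gamma\}_{\gamma\in C}.
\]

\begin{prop}\label{dictionary}
\begin{enumerate}
\item For any framed nest, $\F:=\fl(\Eh)$ and $\G:=\fl(\Eh_*)$ are a taut
couple. Each $K_\gamma\subset U_\gamma$ is a pair in $\F$, and all other pairs
satisfy $\overline{F'}=F''\in\Nh$.
\item Every taut couple is obtained in this way.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $v\in U_\gamma\setminus K_\gamma$, its pair is
$K_\gamma\subset U_\gamma$. Suppose that $v\neq0$ lies in no
$U_\gamma\setminus K_\gamma$. Then $F''(v)$ is an intersection of members of
$\Nh$, so it lies in $\Nh$. Also $\overline{F'(v)}\in\Nh$, since the members of
$\Eh$ have their closures in $\Nh$. No member of $\Eh$ lies strictly between
$F'(v)$ and $F''(v)$. So if $\overline{F'(v)}\neq F''(v)$, the pair of $v$
would be a gap $\gamma$ with $U_\gamma=L_\gamma$, contrary to the choice of
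$v$. This proves the description of the pairs. It shows that $\F$ is semiclosed
and that $\F^\perp\subset\Nh^\perp$, which is stable under
$\St_\G=\St_{\Eh_*}$. By symmetry the couple is taut.

(2) Let $\F$, $\G$ be a taut couple, and let $\Nh$ be the set of closed
$\St_\F$-stable subspaces of $V$. For each pair in $\F$ we have
$F''\otimes(F')^\perp\subset\St_\F$, so \eqref{alternative} gives
\begin{equation}\label{absorb}
H\in\Nh,\ \ H\not\subset\overline{F'}\quad\Longrightarrow\quad F''\subset H .
\end{equation}
We claim that $F''(v)\subset H$ whenever $0\neq v\in H\in\Nh$. If $F'(v)$ is
closed, this is \eqref{absorb}. Otherwise, each nonzero $u\in F'(v)$ satisfies
$\overline{F'(u)}\subset F''(u)\subset F'(v)$, so \eqref{absorb} gives
$u\in H$. Hence $F''(v)=\overline{F'(v)}\subset H$. Thus every member of $\Nh$
is a sum of members of the chain $\F$. Such sums are comparable, so $\Nh$ is a
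nest.

By \eqref{absorb}, a pair with closed predecessor gives a gap
$F'\subset\overline{F''}$. Every gap $K\subset L$ is of this form. Indeed, for
$v\in L\setminus K$ we have $K\subset F'(v)\subsetneq L$. If $F'(v)\neq K$,
choose $u\in F'(v)\setminus K$; then
$K\subset F'(u)\subset\overline{F'(u)}\subset F'(v)\subsetneq L$, so $F'(u)=K$.
We may therefore define $U_\gamma$ as the successor of $K_\gamma$ in $\F$. The
chain $\Eh=\Nh\cup\{U_\gamma\}$ contains every successor in $\F$, and its
members are sums of members of $\F$. So $F''(v)$ is the least member of $\Eh$
containing $v$, and $F'(v)$ is the union of those not containing $v$. That is,
$\F=\fl(\Eh)$.

The same construction applied to $\G$ gives a nest $\Nh_*$ in $V_*$. For
$H\in\Nh$, the subspace $H^\perp$ is an intersection of members of $\F^\perp$,
so it lies in $\Nh_*$ by tautness. By symmetry $\Nh_*=\Nh^\perp$. Taking for
$Z_\gamma$ the successor of $L_\gamma^\perp$ in $\G$, we obtain a framed nest
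with $\G=\fl(\Eh_*)$.
\end{proof}

\section{Joint stabilizers and locally reductive parts}\label{stabilizers}

Fix a framed nest, with taut couple $\F$, $\G$, and put
\[
P:=\St_\F\cap\St_\G=\St_\Eh\cap\St_{\Eh_*},\qquad \n:=\n(\Nh).
\]
Since $U_\gamma^\perp=L_\gamma^\perp$ and $Z_\gamma^\perp=K_\gamma$, the spaces
$U_\gamma/K_\gamma$ and $Z_\gamma/L_\gamma^\perp$ are nondegenerately paired.
Let $\gl_\gamma$ be their tensor product, regarded as an algebra of operators
on $U_\gamma/K_\gamma$, and let $\sl_\gamma$ be its traceless part. Let $C_0$
be the set of gaps with $\dim U_\gamma/K_\gamma<\infty$. For $\gamma\in C_0$
the subspaces $U_\gamma$ and $Z_\gamma$ are closed, so $U_\gamma=L_\gamma$ and
$Z_\gamma=K_\gamma^\perp$. For $X\in P$, let $\pi_\gamma(X)$ be the operator
induced on $U_\gamma/K_\gamma$, and put $\pi:=(\pi_\gamma)_{\gamma\in C}$.

\begin{prop}\label{blocks}
One has $P=\n+\sum_\gamma U_\gamma\otimes Z_\gamma$. The map $\pi$ is a
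trace-preserving homomorphism of the associative algebra $P$ onto
$\bigoplus_\gamma\gl_\gamma$, and its kernel is $\n$.
\end{prop}

\begin{proof}
Each member of $\Eh$ is comparable with each $H\in\Nh$, and is either contained
in $K_\gamma$ or contains $U_\gamma$. This and the symmetric statement show
that $H\otimes H^\perp$ and $U_\gamma\otimes Z_\gamma$ lie in $P$. They also
show that $\pi(\n)=0$, and that $\pi$ restricts on $U_\gamma\otimes Z_\gamma$
to the natural surjection onto the summand $\gl_\gamma$. It remains to prove
that every $X\in P$ lies in $\n+\sum U_\gamma\otimes Z_\gamma$, and lies in
$\n$ if $\pi(X)=0$. We use induction on the rank of $X$.

Choose $0\neq x\in XV$, and let $F'\subset F''$ be its pair in $\F$. Write
$XV=\C x\oplus R$ with $XV\cap F'\subset R$. Then $X=x\otimes y+X_1$ with
$X_1\in R\otimes V_*$ of smaller rank. If $\overline{F'}=F''\in\Nh$, then
$XF'\subset R$ gives $y\in(F')^\perp=(F'')^\perp$, so $x\otimes y\in\n$.
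Otherwise the pair is $K_\gamma\subset U_\gamma$ for some $\gamma$. As
$x\notin R+K_\gamma$, there is $z\in Z_\gamma$ with $\langle x,z\rangle=1$ and
$\langle R,z\rangle=0$. Then $y=zX\in Z_\gamma$, so
$x\otimes y\in U_\gamma\otimes Z_\gamma$. If moreover $\pi(X)=0$, then
$XU_\gamma\subset XV\cap K_\gamma\subset R$, so
$y\in U_\gamma^\perp=L_\gamma^\perp$ and $x\otimes y\in\n$. In every case the
induction hypothesis applies to $X_1$.
\end{proof}

Put $\q:=\pi^{-1}\big(\bigoplus_\gamma\sl_\gamma\big)$. Then
$[P,P]\subset\q\subset\sl(V,V_*)$. In particular, every subspace between $\q$
and $P$ is a Lie ideal of $P$.

\begin{prop}\label{between}
Let $\p$ be a subspace with $\q\subset\p\subset P$.
\begin{enumerate}
\item The framed nest is determined by $\p$. Namely, $\Nh$ is the set of closed
$\p$-stable subspaces of $V$, while $U_\gamma$ and $Z_\gamma$ are the least
$\p$-stable subspaces not contained in $K_\gamma$ and $L_\gamma^\perp$,
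respectively.
\item The normalizer of $\p$ in $\gl(V,V_*)$ is $P$.
\item The linear nilradical of $\p$ is $\n$.
\item The subalgebra $\p$ is splittable, and $\p=\n\rtimes\p_{red}$ for a
locally reductive subalgebra $\p_{red}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $M\subset V$ be $\p$-stable. Since $\n\subset\p$, it is comparable with
every member of $\Nh$ by \eqref{alternative}. Suppose
$v\in M\setminus K_\gamma$. Then $K_\gamma+\C v\subset M$. For any
$x\in U_\gamma$ outside $K_\gamma+\C v$, there is $y\in Z_\gamma$ with
$\langle x,y\rangle=0$ and $\langle v,y\rangle=1$. Then $x\otimes y\in\q$ and
$x=(x\otimes y)v\in M$. Thus $U_\gamma\subset M$, and the statement on
$Z_\gamma$ is symmetric. If $M$ were closed and not in $\Nh$, it would lie
strictly inside a gap $\gamma$, formed by the largest member of $\Nh$ below $M$
and the least member above $M$. But then
$L_\gamma=\overline{U_\gamma}\subset M$, a contradiction.

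(2) We know that $P$ normalizes $\p$. If $X$ normalizes $\p$, so does
$\exp(tX)$. By (1), $\exp(tX)$ permutes the members of the chain $\Eh$, so it
fixes each of them by \eqref{rigid}. The same holds for $\Eh_*$, and hence
$X\in P$.

(3) The ideal $\n$ is locally solvable and consists of nilpotent operators, so
$\n\subset\n_\p$. Let $\s$ be a locally solvable ideal of $\p$. Since
$\sl_\gamma\subset\pi(\p)$ is simple or zero, we have
$[\pi(\s),\sl_\gamma]\subset\pi(\s)\cap\sl_\gamma=0$. So $\s$ acts by scalars
on each $U_\gamma/K_\gamma$, and its nilpotent elements lie in $\ker\pi=\n$.

(4) The nilpotent part $X_{nil}$ of $X\in\p$ is a polynomial in $X$, so it lies
in $P$. Each $\pi_\gamma(X_{nil})$ is nilpotent and hence traceless. Thus
$X_{nil}\in\q\subset\p$, and $\p$ is splittable.

Choose dual bases of $U_\gamma/K_\gamma$ and $Z_\gamma/L_\gamma^\perp$ for
every $\gamma$. As $\dim V$ is countable, we can list all the dual pairs in one
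sequence $(\bar x_i,\bar y_i)$, possibly finite or empty, the $i$-th belonging
to the gap $\gamma(i)$. We lift them inductively to $x_i\in U_{\gamma(i)}$ and
$y_i\in Z_{\gamma(i)}$ with $\langle x_i,y_j\rangle=\delta_{ij}$. Let $x$, $y$
be any lifts of $\bar x_i$, $\bar y_i$, and put
$e:=\sum_{j<i}x_j\otimes y_j\in P$. Since $\pi(e)$ annihilates $\bar x_i$ and
$\bar y_i$, the vectors $x_i:=x-ex$ and $y_i:=y-ye$ are again lifts, and they
are orthogonal to the earlier $y_j$ and $x_j$, respectively.

Let $\m_k$ be the span of the $x_i\otimes y_j$ with $i,j\leq k$ and
$\gamma(i)=\gamma(j)$. It is a direct sum of matrix algebras, and $\pi$ maps
$\m:=\bigcup_k\m_k$ isomorphically onto $\bigoplus\gl_\gamma$. Hence
$\p=\n\rtimes(\p\cap\m)$. The subalgebra $\p\cap\m_k$ contains $[\m_k,\m_k]$,
so it is reductive, and its center consists of semisimple operators. It
therefore acts semisimply on $\p\cap\m_{k+1}$. Thus $\p_{red}:=\p\cap\m$ is
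locally reductive.
\end{proof}

\section{Parabolic subalgebras of $\gl_\infty$ and $\sl_\infty$}
\label{parabolic}

Each direction of the classification rests on one lemma. The first takes the
place of the Baranov--Strade theorem and of Levi components.

\begin{lemma}\label{generation}
Let $\k\subset\gl(V,V_*)$ be a subalgebra, and $F\subset V$ a closed subspace
with $F\otimes F^\perp\subset\k$. Let $U\subset V$ and $Z\subset V_*$ be the
$\k$-submodules generated by $F$ and $F^\perp$. Then $\k$ contains every
traceless element of $U\otimes Z$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a linear functional on $\gl(V,V_*)$ vanishing on $\k$. It
suffices to show that $\varphi$ is a multiple of the trace on $U\otimes Z$.

Let $\Oh$ be the orbit of $F$ under the group generated by $\exp\k$. This group
normalizes $\k$, and $(gF)^\perp=F^\perp g^{-1}$. Thus every $H\in\Oh$ is
closed and satisfies $H\otimes H^\perp\subset\k$. The group has the same stable
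subspaces as $\k$, so $U=\sum_{H\in\Oh}H$ and $Z=\sum_{H\in\Oh}H^\perp$. Both
$\varphi$ and the trace vanish on each $H\otimes H^\perp$.

Let $H_1,H_2\in\Oh$ be distinct. By \eqref{rigid} they are incomparable, so the
trace is nonzero on both $H_1\otimes H_2^\perp$ and $H_2\otimes H_1^\perp$. For
$x_i\in H_i$ and $y_i\in H_i^\perp$, the subalgebra $\k$ contains
\[
[x_1\otimes y_1,\,x_2\otimes y_2]
=\langle x_2,y_1\rangle\,x_1\otimes y_2-\langle x_1,y_2\rangle\,x_2\otimes y_1 .
\]
Therefore
$\langle x_2,y_1\rangle\varphi(x_1\otimes y_2)
=\langle x_1,y_2\rangle\varphi(x_2\otimes y_1)$.
Each of the two pairings can be made equal to $1$. So there is a unique scalar
$c_{12}$ such that
\[
\varphi=c_{12}\tr\quad\text{on}\quad
R_{12}:=(H_1+H_2)\otimes(H_1^\perp+H_2^\perp).
\]

Let $H_3$ be a third member of $\Oh$. We claim that $c_{12}=c_{13}$. If
$H_1\subset H_2+H_3$, then $R_{23}$ contains $H_1\otimes H_2^\perp$ and
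$H_1\otimes H_3^\perp$, so $c_{12}=c_{23}=c_{13}$. Suppose
$H_1\not\subset H_2+H_3$. The sum $H_2+H_3$ is closed, because $H_3=gH_2$ with
$g-1$ of finite rank. So the trace is nonzero on $H_1\otimes(H_2+H_3)^\perp$,
which lies in $R_{12}\cap R_{13}$, and again $c_{12}=c_{13}$. Thus one scalar
serves for any two members of $\Oh$, and hence for all of $U\otimes Z$.
\end{proof}

The second lemma accounts for the trace conditions. We keep the notation of
Section~\ref{stabilizers}.

\begin{lemma}\label{volterra}
Let $\gamma\in C\setminus C_0$. There is a chain $\{H_t\}_{t\in\Q}$ of closed
subspaces containing $K_\gamma$, with $\bigcup H_t=U_\gamma$ and
$\bigcup H_t^\perp=Z_\gamma$, such that $\tr\pi_\gamma(X)=0$ for every $X\in P$
which stabilizes all $H_t$.
\end{lemma}

\begin{proof}
We drop the index $\gamma$ from $K$, $L$, $U$, $Z$. Let $x_i\in U$ and
$y_i\in Z$, for $i\geq1$, be lifts of dual bases of $U/K$ and $Z/L^\perp$. Call
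$\{i:\langle v,y_i\rangle\neq0\}$ the \emph{support} of $v\in L$. It is finite
if $v\in U$. Conversely, if it is finite, then
$v-\sum\langle v,y_i\rangle x_i\in Z^\perp=K$, so $v\in U$. Symmetrically, the
support $\{i:\langle x_i,w\rangle\neq0\}$ of $w\in K^\perp$ is finite if and
only if $w\in Z$.

We first partition the positive integers into infinite sets $I_n$, $n\in\Z$,
each of which meets every infinite support. Exhaust a complement of $U$ in $L$
by finite-dimensional subspaces $D_1\subset D_2\subset\cdots$, and likewise a
complement of $Z$ in $K^\perp$ by subspaces $D'_k$. Nonzero vectors of $D_k$
and $D'_k$ have infinite support. By finite dimensionality we can therefore
choose $0=m_0<m_1<\cdots$ so that all these supports meet the interval
$(m_{k-1},m_k]$. Any infinite support agrees, up to a finite set, with that of
a nonzero vector in one of the two complements. So it meets all but finitely
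many of the intervals. Now distribute the intervals among the $I_n$, giving
infinitely many to each.

Let $S$ be the span of the characteristic functions $\chi_J$ of the real
intervals $J=[a,b)$ with $a,b\in\Q$, paired with itself by
$(f,h)\mapsto\int fh$. By the Gram--Schmidt process, the functions in $S$
vanishing outside $[n,n+1)$ have a real orthonormal basis, which we index as
$\{f_i\}_{i\in I_n}$. The assignments $x_i\mapsto f_i$ and $y_i\mapsto f_i$
identify both $U/K$ and $Z/L^\perp$ with $S$, and they respect the pairings.
For $t\in\Q$, let $H_t\subset U$ be the preimage of the functions vanishing on
$[t,\infty)$, and let $G_t\subset Z$ be the preimage of those vanishing on
$(-\infty,t)$. Clearly $\bigcup H_t=U$ and $\bigcup G_t=Z$.

A vector of $H_t^\perp$ lies in $K^\perp$, and its support misses $I_n$ for
$n+1\leq t$, so it lies in $Z$. Hence $H_t^\perp=H_t^\perp\cap Z=G_t$.
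Symmetrically $G_t^\perp=H_t$, so $H_t$ is closed.

Finally, let $X\in P$ stabilize all $H_t$. Write
$\pi_\gamma(X)=\sum a_{ij}\,\chi_{J_i}\otimes\chi_{J_j}$ with finitely many
disjoint nonempty intervals $J_i$. Cut $J_i$ at an interior rational point $t$
into a left part $J'$ and a right part $J''$. From $\langle XH_t,G_t\rangle=0$
we get
\[
0=\langle\pi_\gamma(X)\chi_{J'},\chi_{J''}\rangle=a_{ii}\,|J'|\,|J''| .
\]
So every $a_{ii}$ is zero, and $\tr\pi_\gamma(X)=\sum a_{ii}|J_i|=0$.
\end{proof}

Two more pieces of notation from \cite{DP1} enter the statement of the theorem.
For a taut couple $\F$, $\G$, put $\p_+:=\g\cap\St_\F\cap\St_\G$. Let $\p_-$
consist of the elements of $\p_+$ which have trace zero on $F''/F'$ for every
pair in $\F$ with $F'$ closed and $\dim F''/F'=\infty$. This is the subalgebra
written $(\St_\F\cap\St_\G)_-$ in \cite{DP1}. Further, put
$\F^c:=\fl(\F^{\perp\perp}\cup\{0,V\})$, and define $\G^c$ in the same way.

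\begin{thm}[Dan-Cohen and Penkov]\label{main}
Let $\g$ be $\gl(V,V_*)$ or $\sl(V,V_*)$.
\begin{enumerate}
\item A vector subspace $\p\subset\g$ is a parabolic subalgebra if and only if
$\p_-\subset\p\subset\p_+$ for some taut couple $\F$, $\G$. The couple is then
unique.
\item In that case the following hold.
\begin{enumerate}
\item The subalgebra $\p$ is splittable, and $\p=\n_\p\rtimes\p_{red}$ with
$\p_{red}$ locally reductive.
\item Each of $\p_-$, $\p$, $\p_+$ has normalizer $\p_+$ in $\g$, and
$\n_{\p_-}=\n_\p=\n_{\p_+}$.
\item Let $\p'$ be the orthogonal complement of $\n_\p$ in $\g$ for the form
$\tr(XY)$. Then $\p_+\subset\p'=\g\cap\St_{\F^c}\cap\St_{\G^c}$, and
$\n_{\p'}=\n_\p$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{dictionary} we may work with framed nests. Given one, let
$\r\subset P$ be the preimage under $\pi$ of the span of the identity elements
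of the $\gl_\gamma$ with $\gamma\in C_0$. It is a Lie ideal of $P$, and it is
locally solvable because $[\r,\r]\subset\n$. Since $\q\subset\g$, we have
\[
\p_+=\g\cap P,\qquad \p_-=\g\cap(\q+\r)=\q+(\g\cap\r).
\]

Suppose that $\p$ is a subalgebra containing a Borel subalgebra $\b$ of $\g$.
By Lemma~\ref{borel}, the closed $\p$-stable subspaces of $V$ form a nest
$\Nh$, and $\n(\Nh)\subset\b$. We frame it as follows. If
$\dim L_\gamma/K_\gamma=1$, put $U_\gamma=L_\gamma$ and
$Z_\gamma=K_\gamma^\perp$; then $\sl_\gamma=0$. Otherwise Lemma~\ref{lie}(2)
gives a closed $\b$-stable subspace $F$ with
$K_\gamma\subsetneq F\subsetneq L_\gamma$. Let $U_\gamma$ and $Z_\gamma$ be the
$\p$-submodules generated by $F$ and $F^\perp$. The subspaces $Z_\gamma^\perp$
and $\overline{U_\gamma}$ belong to $\Nh$, and
\[
K_\gamma\subset Z_\gamma^\perp\subset F\subset\overline{U_\gamma}
\subset L_\gamma .
\]
So they equal $K_\gamma$ and $L_\gamma$, as a framing requires. By
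Lemmas~\ref{borel} and \ref{generation}, $\p$ contains the traceless elements
of $U_\gamma\otimes Z_\gamma$.

For this framed nest we have $\n\subset\p\subset P$ and
$\bigoplus\sl_\gamma\subset\pi(\p)$, so $\q\subset\p$. Moreover $\b$ normalizes
the locally solvable subalgebra $\g\cap\r$, and therefore contains it. Hence
$\p_-\subset\p\subset\p_+$.

Conversely, suppose $\p_-\subset\p\subset\p_+$ for some framed nest. Then
$\q\subset\p\subset P$, so $\p$ is a subalgebra. By
Proposition~\ref{between}(1) it determines the framed nest, and hence the taut
couple. Let $\Ch$ be the chain obtained from $\Nh$ by inserting the subspaces
$H_t$ of Lemma~\ref{volterra} into each gap $\gamma\notin C_0$. By Zorn's
lemma, the locally solvable subalgebra $\n(\Ch)$ lies in a Borel subalgebra
$\b$ of $\g$. By Lemma~\ref{borel}, $\b$ stabilizes $\Ch$, and hence
$\Ch^\perp$. Each $U_\gamma$ is a union of members of $\Ch$, and each
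$Z_\gamma$ is a union of members of $\Ch^\perp$, so $\b\subset P$. Now
Lemma~\ref{volterra} gives $\b\subset\p_-\subset\p$. This proves (1).

Statements (2a) and (2b) follow from Proposition~\ref{between}, applied to
$\p_-$, $\p$, and $\p_+$. In particular $\n_\p=\n(\Nh)$.

For (2c), the identity $\tr\big(X(x\otimes y)\big)=\langle Xx,y\rangle$ shows
that $X$ is orthogonal to $H\otimes H^\perp$, for $H$ closed, exactly when
$XH\subset H$. Thus $\p'=\g\cap\St_\Nh\supset\p_+$. By
Proposition~\ref{dictionary}(1) we have $\F^{\perp\perp}\subset\Nh$. Each
member of $\Nh$ is a sum of members of $\F$, and so of their closures. Hence
$\St_{\F^c}=\St_\Nh$, and symmetrically $\St_{\G^c}=\St_{\Nh^\perp}=\St_\Nh$.
This gives the formula for $\p'$. Finally, $\p'$ is the subalgebra $\p_+$ of
the same nest with the framing $U_\gamma=L_\gamma$, $Z_\gamma=K_\gamma^\perp$.
So $\n_{\p'}=\n(\Nh)=\n_\p$ by Proposition~\ref{between}(3).
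\end{proof}

The description of Borel subalgebras in \cite{DiP2} and \cite{D} now follows,
in the language of nests.

\begin{cor}
The map $\Nh\mapsto\g\cap\St_\Nh$ is a bijection from the nests whose gaps all
have codimension one to the Borel subalgebras of $\g$.
\end{cor}

\begin{proof}
Such a nest has only one framing, and $\p_-=\p_+=\g\cap\St_\Nh$. This parabolic
subalgebra determines $\Nh$. It is locally solvable by
Proposition~\ref{blocks}, so it is a Borel subalgebra. Conversely, a Borel
subalgebra is parabolic, and the gaps of its nest have codimension one by
Lemma~\ref{lie}(2).
\end{proof}

\begin{thebibliography}{DiP2}

\bibitem[\textbf{BS}]{BS} A.\ Baranov, H.\ Strade, Finitary Lie algebras,
J.\ Algebra \textbf{254} (2002), 173--211.

\bibitem[\textbf{D}]{D} E.\ Dan-Cohen, Borel subalgebras of root-reductive Lie
algebras, J.\ Lie Theory \textbf{18} (2008), 215--241.

\bibitem[\textbf{DP1}]{DP1} E.\ Dan-Cohen, I.\ Penkov, Parabolic and Levi
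subalgebras of finitary Lie algebras, arXiv:0904.0398.

\bibitem[\textbf{DP2}]{DP2} E.\ Dan-Cohen, I.\ Penkov, Levi components of
parabolic subalgebras of finitary Lie algebras, arXiv:1008.0311.

\bibitem[\textbf{DiP1}]{DiP1} I.\ Dimitrov, I.\ Penkov, Weight modules of
direct limit Lie algebras, Intern.\ Math.\ Res.\ Notices (1999) No.\ 5,
223--249.

\bibitem[\textbf{DiP2}]{DiP2} I.\ Dimitrov, I.\ Penkov, Borel subalgebras of
$\gl(\infty)$, Resenhas IME-USP \textbf{6} (2004), 153--163.

\bibitem[\textbf{E}]{E} J.\ A.\ Erdos, Operators of finite rank in nest
algebras, J.\ London Math.\ Soc.\ \textbf{43} (1968), 391--397.

\bibitem[\textbf{IP}]{IP} M.\ V.\ Ignatyev, I.\ Penkov, Ind-varieties of
generalized flags: a survey of results, arXiv:1701.08478.

\bibitem[\textbf{M}]{Mackey} G.\ Mackey, On infinite dimensional linear spaces,
Trans.\ AMS \textbf{57} (1945), 155--207.

\bibitem[\textbf{RR}]{RR} H.\ Radjavi, P.\ Rosenthal, Simultaneous
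Triangularization, Springer, New York, 2000.

\bibitem[\textbf{R}]{R} J.\ R.\ Ringrose, On some algebras of operators,
Proc.\ London Math.\ Soc.\ (3) \textbf{15} (1965), 61--83.

\end{thebibliography}

\end{document}
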